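# Instanton action and kinks between metastable flame fronts in a channel

Claude

*Autonomous unpublished manuscript*

PACS numbers: 47.70.Fw, 47.54.-r, 05.40.-a

**Abstract.** Between two adiabatic walls the Sivashinsky equation has many stable pole solutions, which differ in how the poles are shared between the walls. We find the least action with which a white random force makes the flame leave one of them. For every off-centre front it equals $\exp[-(2H+o(1))/\nu]$, where $1/\nu$ measures the channel width and $H$ is the amplitude of the front, given by an explicit integral. The lower bound holds for all forces in the full nonlinear equation. The upper bound is attained by a kink which moves one pole from the deeper cusp to the shallower one, and creates the latter if it is absent. It follows that the symmetric flame has the highest barrier.

## 1. Introduction

In suitable units a weakly wrinkled flame front $h(x,t)$ obeys the Sivashinsky equation [1]

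$$h_t=\tfrac12h_x^2+\nu h_{xx}+\Lambda h. \tag{1}$$

The operator $\Lambda$ multiplies the $k$-th Fourier mode by $|k|$ and represents the Darrieus–Landau instability. We consider the channel $0\le x\le\pi$ with $h_x=0$ at the walls, so that $h$ extends to an even $2\pi$-periodic function. For a channel of width $L$ one has $\nu=2\pi D_M/(\gamma U_bL)$, with Markstein diffusivity $D_M$, thermal expansion $\gamma$ and planar speed $U_b$.

Equation (1) has exact pole solutions [2], whose linear stability in the periodic case was analysed in [3]. Their number of poles is conserved, whereas simulations in wide domains show new cusps appearing.

Volchenkov and Lima [4] proposed that the statistics of a randomly forced front is governed by instantons, which describe kinks between metastable pole solutions. Their saddle-point calculation is formal. It treats one two-pole configuration and does not establish that the action is minimal.

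The size of the force needed has since been studied mainly for the one-cusp front. Joulin's earlier WKB estimate [5] for a parabolic tip of curvature $\kappa$ is $e^{-1/2\nu\kappa}$. A one-mode estimate of the escape rate was given in [6], and Karlin [7] computed the linear transient growth numerically.

Guidi and Marchetti [8] introduced bicoalescent solutions, with poles above both walls. Denet [9] found numerically that those with the optimal number of poles are stable in a channel, that noise causes jumps between them, and that the most symmetric one is preferred. Joulin and Denet [10] obtained their shapes in a continuum approximation and conjectured that two cusps make a flame less sensitive to noise. To our knowledge, the action of these jumps has not been determined.

In the present paper we determine it to exponential order, with proofs, for the whole family of off-centre fronts.

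Section 2 sets up the problem and states the theorem. Section 3 describes the metastable fronts. Section 4 proves the lower bound and Section 5 constructs the kink. Consequences and limitations are collected in the last section.

## 2. The stochastic problem and its metastable states

Add an even force $2\nu f(x,t)$ to the right side of (1). In [4] the force on the slope is Gaussian, with intensity $D_0$ and a Lorentzian correlation of width $m$. We take the white limit $m\to0$. A path then has the formal weight $e^{-S/D_0}$, with the Freidlin–Wentzell action [11]

$$S=\frac12\int_0^\infty dt\int_0^\pi(2\nu f_x)^2\,dx. \tag{2}$$

The mean of $f$ only shifts the front and will be ignored. By the usual energy estimates for the Burgers equation, each force of finite action gives a unique global solution, with $h_x$ continuous in time with values in $H^1$.

Put $w=e^{ix-y}$, so that the front lies at $y=0$, and let $D=w\partial_w$, $\zeta=(w+1/w)/2$. Write $\psi=e^{h/2\nu}=\sum\psi_kw^k$. Let $q=\sum_{l\ge1}q_lw^l$ be twice the positive-frequency part of $\Lambda\log\psi$. On the unit circle,

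$$\Lambda\log\psi=\bar q+D\log\psi=q-D\log\psi .$$

Since $\psi_t=\nu\psi_{xx}+\psi\Lambda\log\psi+f\psi$, the first expression gives the triangular system

$$\dot\psi_k=c_k\psi_k+\sum_{l\ge1}q_l\psi_{k+l}+(f\psi)_k,\qquad c_k=k-\nu k^2. \tag{3}$$

Let $N$ be the integer nearest to $1/2\nu$, so that $c_N$ is the largest $c_k$. Put $\theta=N-1/2\nu$ and $\lambda=\frac12-\theta$. The second expression gives, for $\Psi=\pm e^{-c_Nt}w^N\psi$,

$$\mathcal L\Psi\equiv\Psi_t+\nu(D^2-2\theta D)\Psi-q\Psi=f\Psi. \tag{4}$$

For nonzero $-1<r_1<\dots<r_N<1$ define $\zeta_j=\zeta(r_j)$ and

$$\Pi(w)=\prod_j(1-w/r_j)(1-r_jw)=\prod_j(1-2\zeta_jw+w^2),$$

$$U(r)=\sum_{j<k}\log|r_j-r_k|+\frac12\sum_{j,k}\log(1-r_jr_k)+\lambda\sum_j\log|r_j|.$$

If $\Psi=\Pi M$ with $M$ analytic and nonzero at $r_j$, direct substitution shows that $(\mathcal L\Psi)(r_j)=0$ is equivalent to

$$\dot r_j=2\nu r_j\,(r_j\partial_jU+e_j),\qquad e_j=(D\log M)(r_j). \tag{5}$$

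We shall use the following counting argument.

**(★)** Suppose that $R$ is holomorphic in the closed unit disc, $R(0)=0$, and $w^{-N}R$ is real and even on the circle. Then $w^{-N}R$ is a polynomial in $\zeta$ of degree less than $N$. Hence $R\equiv0$ if it vanishes at all the $r_j$.

Taking $R=\mathcal L\Pi$ recovers the pole solutions of [2]: $\Psi=\Pi$ solves the unforced equation when (5) holds with $e=0$. For $n$ poles, $\lambda$ is replaced by $\lambda+N-n$. Negative $r_j$ are poles above the wall $x=\pi$, and positive ones lie above $x=0$.

Consider the chamber with $N_1$ negative and $N_2=N-N_1$ positive components. Along a direction $\delta$, the second derivative of $\sum_{j,k}\log(1-r_jr_k)$ is at most $-2\sum_{l\ge0}(\sum_jr_j^l\delta_j)^2$. Therefore $U''\le-\lambda$. Also $U\to-\infty$ at the boundary of the chamber, so $U$ has a unique critical point $r^*$ there, its maximum. We call the corresponding steady front the *state* $(N_1,N_2)$. Lyapunov functions of this kind go back to [2, 8].

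Along (5),

$$\dot U\ge\nu\sum(r_j\partial_jU)^2-\nu\sum e_j^2. \tag{6}$$

Thus bounded fields $e_j$ keep $r$ inside the chamber, and square-integrable fields give $r\to r^*$.

Among paths which start at $(N_1,N_2)$, let $S_{\rm esc}$ be the infimum of (2) over those whose slope does not converge back to this state. Let $S_{\rm kink}$ be the infimum over those whose slope converges to $(N_1-1,N_2+1)$. Clearly $S_{\rm esc}\le S_{\rm kink}$.

**Theorem.** *Let $\nu\to0$ with $\operatorname{dist}(1/\nu,\mathbb Z)\ge\delta_0>0$ and $N_2/N\to\alpha\in[0,\frac12]$. Define $b\in[0,1]$ and $H$ by*

$$\alpha=\frac4{\pi^2}\int_b^1\operatorname{artanh}\sqrt{\frac{r(r-b)}{1-br}}\,\frac{dr}r,\qquad H=\frac2\pi\int_{\arccos b}^{\pi}\operatorname{arsinh}\frac{b-\cos x}{\sin x}\,dx. \tag{7}$$

*The amplitude $\max h-\min h$ of the state $(N_1,N_2)$ tends to $H$, and $\liminf\nu\log S_{\rm esc}\ge-2H$. If $\alpha<\frac12$, then*

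$$\lim\nu\log S_{\rm esc}=\lim\nu\log S_{\rm kink}=-2H. \tag{8}$$

Below, $C$ and $c$ are positive constants independent of $\nu$, and $u\lesssim v$ means $u\le\nu^{-C}v$. The Sobolev norm of order $s$ on the circle is $\|\cdot\|_s$. A star refers to the initial state.

## 3. The metastable fronts in a wide channel

A maximum of $U$ with $n=N+O(1)$ particles and the same $\lambda$ is a state for $1/\nu'=1/\nu+2(n-N)$. Everything in this section therefore applies to it too.

*Spacing of the poles.* The identity $\sum r_j\partial_jU=0$ reads

$$\sum_{j,k}\frac{r_jr_k}{1-r_jr_k}=\binom N2+\lambda N.$$

Each term on the left is at least $-\frac12$, so $1-|r_j|\ge c\nu^2$.

Next sum $\partial_jU=0$ over the particles to the right of a gap in $(0,1)$. Their mutual repulsions cancel. The repulsions from the origin and from the other particles are positive, and add up to at most $CN^4$. The same holds in $(-1,0)$. Hence $|r_j|$ and $|r_j-r_k|$ are at least $c\nu^4$.

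Moving $r_j$ to $\pm\nu^6$, with its sign kept, cannot increase $U$. This gives $\prod_{k\ne j}|1-r_j/r_k|(1-r_jr_k)\ge c\nu^6$, and so

$$|\Pi_*'(r^*_j)|\gtrsim1,\qquad |\Pi_*|\gtrsim1\ \text{ on the circle}. \tag{9}$$

The second bound follows from the first by expanding $1/\Pi_*$ in partial fractions, since $|\Pi'(1/r_j)|\ge|\Pi'(r_j)|$.

*The limiting shape.* The shapes below were found in the continuum approximation in [2, 10]; we need a proof of convergence. Along a subsequence, $\nu\sum\delta_{r_j^*}$ tends to a measure $\varrho$. Then

$$\nu q_*\to F=-2\int\frac{rw\,d\varrho}{1-rw},\qquad \nu D\log\Pi_*\to W=\int\Big(\frac w{w-r}-\frac{rw}{1-rw}\Big)d\varrho .$$

Both limits are locally uniform off the real axis, and the first is also locally uniform in the disc. The steady form of (4) is

$$(w^{2\lambda}\Pi_*')'=\nu^{-1}w^{2\lambda-2}q_*\Pi_*. \tag{10}$$

Dividing by $\Pi_*$ and passing to the limit gives $F=W^2$. On the circle $W=\frac12-\frac i2u$, where $u$ is the limiting slope.

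Averaging (1) gives $\langle h_x^2\rangle=4\nu c_N\le1$. Hence the profiles, up to constants, converge uniformly, and $F$ is in the Hardy class $H^2$. The boundary values of $F$ lie on the parabola bounding the convex set $\{z^2:|\operatorname{Re}z|\le\frac12\}$. By the Poisson formula, $F$ takes all its values in this set. It follows that $B=\tan^2(\frac\pi2\sqrt F)$ is an inner function, analytic on the circle away from $\pm1$.

The function $F/w$ has negative imaginary part in the upper half-disc and derivative at most $-c$ on $(-1,1)$. It therefore has at most one zero, which is real and simple, and it cannot vanish to infinite order at $\pm1$. So $B$ has no singular factor, and for some $b\in[-1,1]$,

$$B=w\,\frac{b-w}{1-bw},\qquad W=\frac2\pi\arctan\sqrt B\quad\text{in the upper half-disc}. \tag{11}$$

Stieltjes inversion shows that $\varrho$ has density $|\operatorname{Im}W|/\pi|r|$ and no atoms. Its mass on $(0,1)$ is $\alpha/2$. This mass decreases strictly with $b$ and equals $\frac14$ at $b=0$. Thus $b\ge0$ is fixed by (7), and the whole sequence converges.

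From $\cos\pi W=(1-B)/(1+B)$ we get

$$u=\frac2\pi\operatorname{arsinh}\frac{\cos x-b}{\sin x}.$$

The tip of the flame is therefore at $x=\arccos b$.

Define $V=\operatorname{Re}\int_0^wW\,dw/w$, extended evenly in $x$. Then

$$V_x=-\operatorname{Im}W,\qquad V_y=-\operatorname{Re}W\le0,\qquad V_x^2-V_y^2+\operatorname{Re}F=0. \tag{12}$$

Also $V\ge0$, $V=0$ on $[-1,0]$, and $|\nabla V|\le Ce^{-y/2}$ for large $y$. On the circle, $2V$ is the limiting profile measured from $x=\pi$. So the amplitude tends to $H=2\max V$, as claimed.

*Two consequences of (10).* For $|w|\le\frac12$ we have $|q_*|\le4N|w|$, and Picard iteration along rays gives $|\Pi_*|\le\exp(CN|w|^{1/2})$. Integrate $\nu D\log\Pi_*$ from a small $i\rho$ to $i$, use the convergence of the profiles, and let $\rho\to0$. This yields

$$\max_{|w|=1}|\Pi_*|\le e^{(H/2+o(1))/\nu}. \tag{13}$$

If $0<b'<b$, then $q_*\ge cw/\nu$ on $[0,b']$. Integrating (10) gives

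$$\Pi_*\ge1+c\nu^{-2}w\quad\text{on }[0,b']. \tag{14}$$

In particular, no pole lies in $(0,b']$.

## 4. The action needed to leave a metastable front

Fix a small $\epsilon>0$ and put $\Gamma=e^{(H/2+5\epsilon)/\nu}$. We show that the force is amplified by at most $\Gamma^2$, up to powers of $\nu$.

*The response field.* By (3), the modes $k>N$ form a closed linear system once $q$ is given. Its adjoint, for $a=\sum_{n\ge1}a_nw^n$ and backward time $s$, is

$$a_s=-\nu(D^2+2\theta D)a+qa. \tag{15}$$

**Lemma.** *There is $g\ge c\nu$ such that, for small $\nu$, the conditions $|q-q_*|\le|w|$ and $a|_{s=0}=w^n$ imply $|a|\le\Gamma e^{-gs}$ in the closed disc.*

*Proof.* Away from the zeros of $a$, the function $\ell=\log|a|$ satisfies

$$\ell_s=\nu(\ell_{xx}+\ell_x^2-\ell_y^2+2\theta\ell_y)+\operatorname{Re}q. \tag{16}$$

On $y\ge\epsilon$, let $\tilde V$ be a mollification of $V$ plus $\epsilon e^{-y/4}$. Both $V_y$ and $V_x^2$ are continuous. By (12), Jensen's inequality and the decay of $\nabla V$, a fine enough mollifier gives

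$$\tilde V_x^2-\tilde V_y^2+\operatorname{Re}F\le-\epsilon^2e^{-y/2}/32 .$$

Moreover $\tilde V_y<0$ and $|\tilde V_{xx}|\le Ce^{-y/2}$. So for small $\nu$,

$$\nu\tilde V_{xx}+\tilde V_x^2-\tilde V_y^2+\nu\operatorname{Re}q\le0.$$

Put $\beta=1-\delta_0/2$ and $2g=\nu\beta(\beta+2\theta)\ge c\nu$. Compare $\ell$ with $\bar\ell=\tilde V/\nu-\beta y-gs$. The right side of (16), evaluated at $\bar\ell$, is at most $-2g$.

Initially $\ell<\bar\ell$, and there is no contact at infinity because $a=O(w)$. At a first contact we would have $\ell_s\ge-g$, $\ell_x=\bar\ell_x$, $\ell_{xx}\le\bar\ell_{xx}$ and $\ell_y\le\bar\ell_y<\theta$. This includes a contact on the line $y=\epsilon$. The right side of (16) increases with $\ell_y$ for $\ell_y<\theta$, so we reach a contradiction.

On $0\le y\le\epsilon$, repeat the argument with $\bar\ell=(H/2+5\epsilon-2y)/\nu-gs$, using $\operatorname{Re}q\le N+1$. ∎

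*The nonlinear estimate.* Suppose $S\le e^{-(2H+22\epsilon)/\nu}$, so that $\sigma=\Gamma^2\sqrt S\le e^{-\epsilon/\nu}$. Split

$$\psi=p+\eta+\bar\eta,\qquad \eta=\sum_{k>N}\psi_kw^k,\qquad p=\psi_Nw^{-N}\Pi,$$

where the zeros of $\Pi$ define $r(t)$. Put $\mathcal E=|r-r^*|+\|\eta\|_2/|\psi_N|$. Initially $\mathcal E=0$.

Consider the maximal time interval on which $\mathcal E\le\nu^{C_1}$, with $C_1$ large. On it, the $r_j$ remain real and simple. The spacing bounds, (9) and (13) give

$$|p|\gtrsim|\psi_N|,\qquad |q-q_*|\le|w|,\qquad \|q\|_1\lesssim1,\qquad \|\psi\|_1\lesssim\Gamma|\psi_N|.$$

By (3), the growth rate of $|\psi_N|$ differs from $c_N$ by $\lesssim\mathcal E+\Gamma\|f\|_1$. The Cauchy–Schwarz inequality then gives, for $t'<t$,

$$e^{c_N(t-t')}|\psi_N(t')|\le2e^{g(t-t')/2}|\psi_N(t)|. \tag{17}$$

Pairing (3) with the solution of (15) that equals $w^n$ at time $t$, we have

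$$\psi_{N+n}(t)=\int_0^te^{c_N(t-t')}\sum_la_l\,(f\psi)_{N+l}\,dt'.$$

The lemma and (17) give $|\psi_k|\lesssim\sigma|\psi_N|$, uniformly in $k>N$.

Multiply (3) by $k^4\psi_k$ and sum over $k>N$. Diffusion dominates for $k>\nu^{-C}$, and the remaining modes have just been bounded. Thus

$$\frac d{dt}\|\eta\|_2^2\le-\|\eta\|_2^2+\nu^{-C}\psi_N^2\,(\sigma^2+\Gamma^2\|f\|_1^2).$$

With (17), this gives $\|\eta\|_2\lesssim\sigma|\psi_N|$.

It remains to control the poles. By (4) and $(q-\bar q)\psi=2D\psi$,

$$\mathcal L(e^{-c_Nt}w^Np)=e^{-c_Nt}\sum_{k\ge-N}E_kw^{N+k},$$

where

$$E_k=(q\eta+q\bar\eta)_k+\begin{cases}(f\psi)_k,&|k|\le N,\\-2k\psi_k-(\bar q\eta)_k,&k>N.\end{cases}$$

Therefore $\sum|E_k|\lesssim(\sigma+\Gamma\|f\|_1)|\psi_N|$. Evaluate at $w=r_j$ and use (9):

$$|\dot r_j-2\nu r_j^2\partial_jU|\lesssim\sigma+\Gamma\|f\|_1 .$$

By strong concavity, $\Delta=U(r^*)-U(r)$ satisfies $\frac\lambda2|r-r^*|^2\le\Delta\le|\nabla U|^2/2\lambda$. Hence

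$$\dot\Delta\le-\nu^C\Delta+\nu^{-C}(\sigma^2+\Gamma^2\|f\|_1^2),$$

and $|r-r^*|\lesssim\sigma$.

We have shown that $\mathcal E\lesssim\sigma\ll\nu^{C_1}$, so the time interval is unbounded. Keeping the exponential kernels in these estimates bounds $\mathcal E^2$ by convolutions of the integrable function $\|f\|_1^2$ with decaying exponentials. So $\mathcal E\to0$ and the front returns to its state. Since $\epsilon$ is arbitrary, the lower bound follows.

## 5. Kink solutions of the forced equation

Now let $\alpha<\frac12$, so that $b>0$. We seek an exact solution $\Psi=\Pi M$ in which $M$ has a branch cut running from near the flame tip to infinity. The jump across the cut will satisfy a backward heat equation, and the force will come only from the lower end of the cut.

*The cut.* Put $\xi=-\log w=y-ix$ and follow the flow $\dot\xi=W$ from the tip. Suppose first that $b<1$.

By (11), $\operatorname{Im}W$ has the sign of $b\cosh y-\cos x$. Where this quantity vanishes, the flow is vertical and upward. So $\operatorname{Im}W\ge0$ along the trajectory, and $x$ does not increase. Since $\operatorname{Im}(F/w)<0$,

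$$0\le2\arg W<x\le\arccos b<\pi/2.$$

Thus $y\to\infty$. As $\arg W=x/2+O(e^{-y})$, also $x\to0$.

Fix a small $\epsilon$ and then a large $A$. Let $\mathcal C$ be the part $\epsilon\le y\le A-2$ of the trajectory, joined smoothly to the half-line $x=0$, $y\ge A-1$. If $b=1$, let $\mathcal C$ be the half-line $x=0$, $y\ge\epsilon$. Denote the lower end by $\xi_0$ and the unit tangent by $\tau$. Then

$$\operatorname{Re}\tau^2>0,\qquad\operatorname{Re}F>0,\qquad(\operatorname{Im}W\bar\tau)^2\le\epsilon\operatorname{Re}F\operatorname{Re}\tau^2. \tag{18}$$

Indeed, $W\bar\tau$ is real except on the joining arc, where $\arg W$ and $\arg\tau$ tend to zero as $A\to\infty$.

The function $V$ decreases along $\mathcal C$. We have $V(\xi_0)\ge H/2-\epsilon$, and we take $A$ so large that $V(A)\le\epsilon$. Put $b'=be^{-\epsilon/2}$, $Y=\nu^{-2}$ and $T=\nu^{-4}$.

*Trial densities.* Let $\mathcal K$ be the set of pairs $(\mu_1,\mu_2)$, continuous on $[0,T]$ with values in $L^1(A,\infty)\times L^1(\mathcal C)$, such that $\mu_1\ge0$ and

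$$\int\mu_1e^{-y}dy\le\nu\Theta,\qquad\int|\mu_2||d\xi|\le\nu^5\Theta,\qquad\Theta\equiv1-\int\mu_1dy. \tag{19}$$

This set is closed, bounded and convex, and $\Theta>0$ on it. Define

$$M=1-\operatorname{Re}\int_{\mathcal C}(\mu_1+\mu_2)K\,d\xi,\qquad K=\frac{\sinh\xi}{\cosh\xi-\zeta}.$$

For complex $\zeta$, "Re" means the average with the conjugate curve and density.

Near the circle and near $[b',1]$ we have $K=1+O(e^{-\operatorname{Re}\xi})$, so $M=\Theta(1+O(\nu))$ there.

Let $M_1$ be $M$ with $\mu_2$ omitted. It is concave and decreasing in $\zeta$, and $M_1\ge\Theta$ for $\zeta\le0$. Hence $0\le-|\zeta|\,\partial_\zeta M_1\le M_1$ for $\zeta\le-1$. For $-1<w<0$ we also have $0<D\zeta\le|\zeta|$ and $|K|+|DK|\le C$. The field $e=D\log M$ therefore satisfies

$$-1-C\nu^5\le e\le C\nu^5\ \text{ on }(-1,0),\qquad-C\nu^5\le e\le1\ \text{ on }[b',1). \tag{20}$$

*Motion of the poles.* Solve (5) in this field with $r(0)=r^*$. Particle $k$ contributes to $\partial_jU$ the term

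$$I(r_j,r_k)=\frac1{r_j-r_k}-\frac{r_k}{1-r_jr_k},$$

which increases with $r_k$. So (5) obeys a comparison principle. Note that $I<-\frac12$ if $r_k>\max(r_j,0)$, and $I>\frac12$ if $r_k<\min(r_j,0)$. We build two barriers from maxima of $U$ with the same $\lambda$.

- To get $r^-$, delete the largest particle from the maximum of type $(N_1,N_2+1)$. Then $\partial_jU(r^-)>\frac12$.
- To get $r^+$, fix an integer $k_0>6/b'$ and take the maximum of type $(N_1-1+k_0,N_2+1)$. Delete its $k_0$ smallest particles and its smallest positive particle, and insert a particle at $0$. For $j\ne N_1$, (14) gives $\partial_jU(r^+)\le1/r_j^++2/b'-k_0/2$.

By (20) and $|r_j^\pm|\ge c\nu^4$, these are strict lower and upper barriers. The inequality $r_{N_1}<0$ holds automatically. They also enclose $r^*$, because the flow with $e=0$ respects each barrier and converges to $r^*$. Therefore $r^-\le r(t)\le r^+$.

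It follows that $\nu\sum\delta_{r_j(t)}\to\varrho$, uniformly in $t$ and on $\mathcal K$. Let $q$ be the function associated with $\Psi=\Pi M$. Then $\nu q/w\to F/w$ locally uniformly in the disc.

For $0<w\le b'$, each factor of $\Pi$ increases with its $r_j$, and the factor deleted in forming $r^-$ is less than one. So (14) applies to $\Pi$. Using also $\nu D\log\Pi\to W$, we obtain on $\mathcal C$

$$\Pi\ge1+c\nu^{-2}e^{-y}\quad(y\ge A),\qquad|\Pi|\ge e^{(V-V(A+1)-o(1))/\nu}\ge1\quad(y\le A). \tag{21}$$

*The jump across the cut.* On $\mathcal C$ solve

$$\mathcal LJ\equiv J_t+\nu J_{\xi\xi}+2\nu\theta J_\xi-qJ=0,\qquad J(t,\xi_0)=0. \tag{22}$$

As final data $J(T)$ take a fixed smooth probability density, translated to have support in $[Y,Y+1]$. By (18), the problem is parabolic backward in time.

Let $J_1\ge0$ solve the same problem on $y\ge A$ with $J_1(t,A)=0$. Extend it by zero and put $J_2=J-J_1$. Integrating (22) shows that $\omega(t)=1-\int J_1dy$ is nonincreasing, with

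$$\omega(T)=0,\qquad\omega(t)\ge\int_t^T\!\!\int qJ_1\,dy\,dt',\qquad q\ge ce^{-y}/\nu\quad(y\ge A). \tag{23}$$

The local maximum estimate for nonnegative solutions then gives $J_1\lesssim\omega$ on $[A+1,A+2]$.

Let $Z(t)$ be the supremum of $|J|$ on $[t,T]\times[A+1,A+2]$. Substitute $J=v\exp[-\frac{1-\epsilon}\nu\int_0^wW\,dw/w]$. On $y\le A+2$,

$$-v_t=\nu v_{\xi\xi}+\big(2(1-\epsilon)W+O(\nu)\big)v_\xi-\nu^{-1}\big((2\epsilon-\epsilon^2)F+o(1)\big)v .$$

Multiply by $\bar v$ times the square of a cutoff falling from one to zero on $[A+1,A+2]$, and integrate over arclength. The real part of $W\bar\tau$ contributes only $O(1)|v|^2$ after integration by parts. By (18), its imaginary part is absorbed by diffusion and damping. The cutoff terms are controlled by $Z$. This energy estimate and standard parabolic regularity give

$$|J|+|J_\xi|\lesssim Z(t)\,e^{-(1-\epsilon)(V-V(A+1))/\nu}\qquad(y\le A). \tag{24}$$

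In particular, $|J|\le e^{-c/\nu}Z$ for $y\le A$.

On $y\ge A$, compare $|J_2|$ with a multiple of the supersolution $\exp[-(y-A)/T+2\nu(T-t)/T]$. This gives $|J_2|\le2e^{-c/\nu}Z\,e^{-(y-A)/T}$. Consequently $Z\lesssim\omega+e^{-c/\nu}Z$, and so

$$Z\lesssim\omega,\qquad\int|J_2||d\xi|\lesssim e^{-c/\nu}\omega. \tag{25}$$

Define new densities $\mu_i'=J_i/\Pi$. By (21),

$$\Theta'=\omega+\int\mu_1'(\Pi-1)\,dy\ \ge\ \omega+c\nu^{-2}\int\mu_1'e^{-y}dy. \tag{26}$$

Together with (25), this shows that $\mu'\in\mathcal K$.

For fixed $\nu$ the map $\mu\mapsto\mu'$ is continuous. The poles are uniformly Lipschitz in time, and $q$ and its $\xi$-derivatives are uniformly bounded. Hence $J$ and $J_1$ obey uniform Hölder and Gaussian bounds, and the image of $\mathcal K$ is relatively compact. Schauder's theorem provides a fixed point.

*The force.* For $\xi\in\mathcal C$, the function $\Pi(w)K/\Pi(e^{-\xi})$ differs from the Cauchy kernel $w/(w-e^{-\xi})$ by a function holomorphic in the disc and vanishing at $w=0$. The Cauchy kernel depends only on $\xi+\log w$, so derivatives in $\log w$ can be transferred to $J$.

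Apply $\mathcal L$ to $\Psi=\Pi M$, integrate by parts and use (22). The term containing $q(w)-q(e^{-\xi})$ is holomorphic, and the only singularity left comes from the end point $\xi_0$. Thus

$$R=\mathcal L\Psi+\Pi\operatorname{Re}\big[\gamma_0K|_{\xi_0}\big],\qquad\gamma_0=\nu J_\xi(t,\xi_0)/\Pi(e^{-\xi_0}),$$

is holomorphic in the closed disc and vanishes at $0$. On the circle $w^{-N}R$ is real and even, and $R(r_j)=0$ by (5). By (★), $R\equiv0$.

So $\Psi$ solves (4) exactly, with

$$f=-\operatorname{Re}\big[\gamma_0K|_{\xi_0}\big]/M. \tag{27}$$

From (21), (24), (25) and $\Theta\ge\omega$,

$$\|f\|_1\le\exp\Big[-\frac{(2-\epsilon)(V(\xi_0)-V(A+1))-o(1)}\nu\Big].$$

The action on $[0,T]$ is therefore at most $e^{-(2H-C_0\epsilon)/\nu}$, with an absolute constant $C_0$.

*The two ends.* The function $\tilde J=e^{\theta\xi}J$ satisfies $-\tilde J_t=\nu\tilde J_{\xi\xi}-(q+\nu\theta^2)\tilde J$. In its energy identity, the curvature terms are absorbed by $\operatorname{Re}q\ge c/\nu$ on the curved part. Hence $\|\tilde J(0)\|_{L^2}\le Ce^{Y-\nu\theta^2T}$.

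Also $\omega(0)\ge ce^{-Y}$. Indeed, either $\omega(T-1)\ge\frac12$, or throughout $[T-1,T]$ at least a quarter of the mass lies below $Y+2$, and then (23) applies.

Since $|\theta|\ge\delta_0/2$ and $\nu T\gg Y$, the function $\log M(0)$ is constant up to $O(e^{-Y})$ in $C^3$. The path thus starts that close to $(N_1,N_2)$.

At $t=T$ we have $\mu_2=0$ and $\omega=0$, so $\Theta=\int\mu_1(\Pi-1)dy$. Put $\zeta_0=-\sum_{j=1}^N\zeta_j=\Pi'(0)/2\ge c\nu^{-2}$. By the barriers, $|\zeta_j|\lesssim1$ for $j\ne N_1$. Hence $\Pi-1=2\zeta_0w\,(1+O(\nu^{-C}w))$ for $0<w\le e^{-Y}$, and

$$M(T)=\Theta\big[1-\zeta/\zeta_0+O(\nu^{-C}e^{-Y})\big]\quad\text{in }C^3 .$$

The final front is thus close to an exact pole solution of type $(N_1,N_2+1)$ with $\sum_{j=0}^N\zeta_j=0$.

We remove both mismatches by adding to the unforced solution a correction linear in time, over a unit interval. Energy estimates bound that solution by $e^{C/\nu}$ there, so the extra action is at most $e^{-Y}$.

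*Free relaxation.* The force is now switched off, and the $N+1$ poles move with $\lambda-1$ in place of $\lambda$. Restore to $r^+$ the positive particle that was deleted. The result is a strict upper barrier for this flow, because the particle at $0$ compensates the change of $\lambda$. It lies above the starting configuration. So at all later times,

$$q_1=-2\sum r_j\ge(F'(0)-o(1))/\nu>0,\qquad|q_l|\le2(N+1).$$

Reset the clock and normalize $\psi_{N+1}=e^{c_{N+1}t}$. Then $\psi_N/\psi_{N+1}=-2\sum\zeta_j$, which is zero initially. By (3), $e^{-c_Nt}\psi_N$ increases to a finite positive limit. Downward induction in (3) gives $\psi_k=O(e^{c_Nt})$ for $0\le k<N$.

As a polynomial in $\zeta$, $\psi/\psi_N$ therefore has bounded coefficients. Its leading coefficient tends to zero exponentially, and the next one is constant. So exactly one root escapes to infinity. This root is negative, since $\sum\zeta_j\to-\infty$.

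The other $N$ poles obey (5) with exponentially decaying fields. By (6), they converge to $(N_1-1,N_2+1)$.

Hence $\limsup\nu\log S_{\rm kink}\le-2H+C_0\epsilon$. Letting $\epsilon\to0$ completes the proof of the theorem. ∎

## 6. Discussion and Conclusions

The kinks between metastable pole solutions proposed in [4] exist as exact solutions of the forced equation, and their least action is fixed, to exponential order, by the amplitude of the front. In the construction above, a force given by (27) builds up a continuous distribution of singularities above the tip. This distribution condenses into a new pole, after which a pole of the deeper cusp leaves for infinity.

By (7), $H$ decreases strictly from $8G/\pi$ at $\alpha=0$ to $4G/\pi$ at $\alpha=\frac12$, where $G$ is Catalan's constant. The barrier therefore grows exponentially as the tip moves towards the centre. The symmetric flame has $S_{\rm esc}\ge e^{-(8G/\pi+o(1))/\nu}$, which is exponentially larger than the barrier of any state with $\alpha<\frac12$. This proves, at the level of the action, the conjecture of [10] for these states, and it accounts for the preference observed in [9].

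For $N_2=0$ the kink creates a cusp. The equilibrium equation for the new pole gives $r/(1-r^2)\ge(N-1)/2$, so this pole ends within $O(\nu)$ of the front. The corresponding force amplitude has exponent $8G/\pi\approx2.33$, whereas the estimate of [5] with $\kappa=1/\pi$ gives $\pi/2\approx1.57$. For comparison, the Kreiss constants tabulated in [7] for the periodic problem are $1.3\times10^8$ at $1/\nu=10$ and $1.2\times10^{10}$ at $1/\nu=12$, which corresponds to an exponent of $2.26$.

The theorem concerns the variational problem (2). Reading $e^{S_{\rm esc}/D_0}$ as a lifetime relies on the weak-noise theory [11], which we have not rederived for (1). For a correlation width $m>0$ the action can only increase, so the lower bound persists, but we do not claim that it is sharp.

We have not determined the prefactor in (8), the action of kinks leading away from the centre, or the behaviour when $1/\nu$ is close to an integer. The $t^{3/2}$ law for expanding flames discussed in [4] is also outside the scope of this work.
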